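\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\rad}{\mathfrak r}
\newcommand{\sIn}{\mathsf{in}}
\newcommand{\sAcc}{\mathsf{acc}}
\newcommand{\sRej}{\mathsf{rej}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
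\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Twisted traces and uncomputability]{Twisted Traces and the Uncomputability\\ of Equivariant Algebraic $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisted Dennis traces are meant to compute equivariant algebraic $K$-theory, as the classical traces compute the $K$-theory of finite rings. We prove that no general computation exists when the characteristic divides the order of the group. For every prime $p$ we construct a finite commutative local $\F_p$-algebra $S$ such that no algorithm decides whether two representations of $C_p$ on free $S$-modules have the same class in equivariant $K_0$. Hence no computable family of traces separates these classes. For each $n\geq 0$, it is undecidable whether the $n$th equivariant $K$-group of a finite $C_p$-ring is finitely generated. It is also undecidable whether the degree-zero twisted Dennis trace of such a ring vanishes. Finally, we realize the mod $p$ $K$-theory of any smooth $\F_p$-algebra as the relative equivariant $K$-theory of a square-zero extension whose twisted topological Hochschild homology is zero.
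\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebraic $K$-theory of a finite ring is governed by traces, and three theorems make this precise. Almkvist showed that, over a commutative ring, the class of an endomorphism in the Grothendieck group is determined by its underlying module and its characteristic polynomial \cite{Alm}. Hesselholt and Madsen identified the $p$-adic $K$-groups of a finite $\F_p$-algebra with its topological cyclic homology groups \cite{HMa}. The theorem of Dundas, Goodwillie and McCarthy identifies the relative $K$-theory of a nilpotent extension with relative $\TC$, which is built from topological Hochschild homology \cite{DGM}.

A recent line of work seeks an equivariant version of this picture. A ring $R$ with an action of a finite group $G$ has an equivariant algebraic $K$-theory spectrum \cite{Mer,BGS,MM}. Its fixed points $K^G(R)$ are the $K$-theory of the exact category of finitely generated projective $R$-modules with a semilinear $G$-action. Adamyk, Gerhardt, Hess, Klang and Kong \cite{AGHKK} constructed a twisted Dennis trace
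\[
K^{C_n}(R)\longrightarrow \THH_{C_n}(R)
\]
with values in the twisted theory of \cite{ABGHLM}. They also lifted it to twisted topological restriction homology at primes not dividing $n$. Chan, Gerhardt and Klang \cite{CGK} extended the trace to all finite groups, as the basis of a trace methods approach to $K^G(R)$. Sun \cite{Sun} placed these constructions in a theory of twisted shadows, in which the degree-zero trace becomes a twisted Hattori--Stallings trace.

If $|G|$ is invertible in $R$, then $K^G(R)$ is the $K$-theory of the skew group ring, and the classical theory applies. New methods are needed only in the modular case. We show that in this case none of the three theorems above has an equivariant analogue. For the first two, the obstruction does not depend on the choice of trace: the groups themselves cannot be computed.

Our main result concerns degree zero, a commutative ring, and the trivial action.

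\begin{thm}[Theorem~\ref{thm:word} and Corollary~\ref{cor:cyclic}]\label{intro:word}
For every prime $p$ there is a finite commutative local $\F_p$-algebra $(S,\m)$, with $\m^3=0$, that has the following property. If $p$ divides $n$, then no algorithm decides, given two representations of $C_n$ on finitely generated free $S$-modules, whether they have the same class in $K_0^{C_n}(S)$.
\end{thm}

The group in question is the Swan group of $C_n$ over $S$, or equivalently the Grothendieck group of vector bundles on $\operatorname{Spec}S\times BC_n$. A representation is a single matrix $g$ with $g^n=1$. If that equation is dropped, Almkvist's theorem solves the word problem by computing one determinant. With the equation imposed, every computable family of additive invariants has a nonzero common kernel (Corollary~\ref{cor:kernel}). This applies to the twisted Hattori--Stallings traces and to characteristic polynomials. It also applies in advance to any refinement of them whose values can be compared by an algorithm.

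We next allow the ring to vary and to be noncommutative. The $K$-groups of a finite ring are always finitely generated. Equivariantly, even this property cannot be tested, in any degree.

\begin{thm}[Theorem~\ref{thm:higher}]\label{intro:higher}
For every prime $p$ there is a computable sequence of finite $\F_p$-algebras $R$ with $C_p$-action, each of which satisfies one of the following.
\begin{enumerate}
\item $K_0^{C_p}(R)\cong\Z^2$, the groups $K_n^{C_p}(R)$ are finite for $n\geq1$, and the degree-zero twisted Dennis trace is zero.
\item $K_n^{C_p}(R)$ is not finitely generated for any $n\geq 0$, and the degree-zero twisted Dennis trace is nonzero.
\end{enumerate}
No algorithm decides which alternative holds.
\end{thm}

These results give a sharp dividing line. For a finite group $G$, the two decision problems are solvable for finite $G$-rings of characteristic $p$ exactly when $p\nmid|G|$ (Corollary~\ref{cor:allgroups}).

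The same constructions rule out a Dundas--Goodwillie--McCarthy theorem whose target is assembled from twisted $\THH$.

\begin{thm}[Theorem~\ref{thm:relative}]\label{intro:relative}
For every smooth commutative $\F_p$-algebra $O$ there is a square-zero extension of $C_p$-rings $R\to\bar R$ such that the twisted topological Hochschild homology spectra of $R$ and $\bar R$ all vanish, while the cofiber of $K^{C_p}(R)\to K^{C_p}(\bar R)$ is $K(O)/p$.
\end{thm}

To prove Theorem~\ref{intro:word}, we encode a reversible machine in a linear system $D\varphi=h$ over a quadratic algebra, and we encode $D$ in the multiplication table of $S$. An accepting computation solves the system. This produces exact sequences that equate two classes in $K_0$. A rejecting computation is a linear dependence among the equations. From it we build a new additive invariant that separates the two classes (Proposition~\ref{prop:trace}).

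Several ideas come from earlier work. The passage from twisted modules over a finite-dimensional algebra to modules over its cobar construction is Koszul duality of the second kind \cite{Pos,GL}. Anick used quadratic algebras to prove undecidability theorems in algebra and topology \cite{Anick}, and Manolescu and Rozenblyum recently proved such theorems for semifree dg algebras \cite{MR}. Making a machine reversible by recording its history is a standard device \cite{Ben}. Theorem~\ref{intro:higher} relies on Slobodskoi's theorem on finite quotients of groups \cite{Slo,BW}. Noncomputable $K$-groups are known for computably presented $C^*$-algebras \cite{EGMM}, but we know of no earlier example for the equivariant $K$-theory of a finite ring.

Our results concern the $K$-theory of group actions with all exact sequences, as in \cite{BGS,MM}. This is the source of the twisted Dennis trace. We make no claim about its direct-sum variant, or about the $K$-theory of modules over a Green functor or a genuine $G$-ring spectrum, for which see \cite{HR}.

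\subsection*{Organization}
Section~\ref{sec:background} recalls equivariant $K$-theory and the twisted trace, and translates both into matrix factorizations. Section~\ref{sec:traces} constructs the higher traces. Sections~\ref{sec:word}, \ref{sec:higher} and \ref{sec:relative} prove the three theorems in turn. Appendix~\ref{sec:appendix} contains an infinite generation result needed in Section~\ref{sec:higher}.

\section{Background}\label{sec:background}

We begin by fixing definitions and recording two lemmas. Throughout, $k=\F_p$, the integer $q>1$ is a power of $p$, and $C=C_q$ has generator $g$. Tensor products are over $k$ unless decorated, and they involve no signs. All $K$-theory spectra are connective. Lattices are right modules, so that matrices act on columns. Passing to opposite rings recovers the conventions of \cite{Sun}.

\subsection{Equivariant $K$-theory and the twisted Dennis trace}

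\begin{definition}
Let a finite group $G$ act on a ring $R$. A \emph{lattice} is a module over the skew group ring $R\rtimes G$ that is finitely generated and projective over $R$. Lattices form an exact category, in which a sequence is exact if it is an exact sequence of modules. We write $K^G(R)$ for its $K$-theory spectrum and $K_n^G(R)$ for the homotopy groups.
\end{definition}

\begin{remark}
Lattices are the homotopy fixed points of the category of finitely generated projective $R$-modules, so $K^G(R)$ is the fixed point spectrum of \cite{BGS,MM}. Perfect complexes give the same spectrum. Indeed, a complex of $R\rtimes G$-modules that is perfect over $R$ has a bounded above resolution by finitely generated projective $R\rtimes G$-modules. A truncation of this resolution far enough to the left is a bounded complex of lattices.
\end{remark}

Write $r^g=g^{-1}rg$ for the action of $g$ on $R$, and let $\HH_0^g(R)$ be the quotient of $R$ by the additive span of the elements $sr^g-rs$. In degree zero, the twisted Dennis trace is the twisted Hattori--Stallings trace \cite[Section~5]{Sun}. If a lattice $P$ has dual basis $(p_i,\xi_i)$ over $R$, this is
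\[
\tr^g\colon K_0^C(R)\longrightarrow\HH_0^g(R),\qquad [P]\longmapsto\sum_i[\xi_i(p_ig)].
\]

\subsection{Lattices as matrix factorizations}

\begin{definition}
Let $S$ be a $k$-algebra and let $w\in S$ be central with $w^2=0$. Put $\Lambda=S[x]/(x^q-w)$. We write $\cL(S,w)$ for the exact category of $\Lambda$-modules that are finitely generated and projective over $S$. We call these lattices as well, and we call one \emph{projective} if it is projective over $\Lambda$.
\end{definition}

Setting $x=1-g$ identifies $\cL(S,0)$ with the lattices for the trivial action of $C$ on $S$. Nonzero values of $w$ arise from inner actions.

\begin{lemma}\label{lem:matrix}
The ring $R(S,w)=M_q(S)$ has an action of $C$ by inner automorphisms, natural in $(S,w)$, with $R(S,w)\rtimes C\cong M_q(\Lambda)$. Its category of lattices is therefore $\cL(S,w)$. Moreover $\HH_0^g(R(S,w))\cong\HH_0(S)$, and $\tr^g$ sends $N\in\cL(S,w)$ to the Hattori--Stallings trace over $S$ of $1-x$ acting on $N$.
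\end{lemma}

\begin{proof}
Let $u$ be the identity plus the companion matrix of $X^q-w$. Then $u^q=1+w$ is a central unit, so $r^g=u^{-1}ru$ defines an action of $C$ on $R=M_q(S)$. In $R\rtimes C$, the element $t=gu^{-1}$ centralizes $R$ and satisfies $t^q=1-w$. Its powers $1,\dots,t^{q-1}$ form a basis over $R$. With $x=1-t$ we obtain $R\rtimes C=R[x]/(x^q-w)$.

The map $s\mapsto su^{-1}$ induces $\HH_0^g(R)\cong\HH_0(R)$ and sends $\xi_i(p_ig)$ to $\xi_i(p_it)$. The remaining assertions follow from Morita invariance.
\end{proof}

\begin{lemma}\label{lem:projective}
\leavevmode
\begin{enumerate}
\item If $h\colon N\to N'$ is an $S$-linear map of lattices, then $\sum_{i=0}^{q-1}x^ihx^{q-1-i}$ is $\Lambda$-linear and factors through a projective lattice.
\item Suppose that $S$ is finite with radical $\rad$, and that $S/\rad$ is a product of copies of $k$. A lattice $N$ is projective if and only if $N/N\rad$ is free over $k[x]/(x^q)$. In that case $N$ is a direct sum of modules $e\Lambda$, with $e\in S$ idempotent.
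\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $N\to N'\otimes_S\Lambda$ given by $n\mapsto\sum_ih(x^{q-1-i}n)\otimes x^i$ commutes with $x$. Compose it with the action map $N'\otimes_S\Lambda\to N'$.

(2) We have $w\in\rad$, so $\Lambda/\Lambda\rad$ is a product of copies of $k[x]/(x^q)$. The condition is thus necessary. If it holds, then $N/N\rad\cong P/P\rad$ for a direct sum $P$ of modules $e\Lambda$. Lift this isomorphism to a map $P\to N$. The lift is a map of finitely generated projective $S$-modules that is bijective modulo $\rad$, so it is bijective.
\end{proof}

\section{Higher traces}\label{sec:traces}

This section builds lattices from two-periodic data and constructs additive invariants that detect them. Here $S=k\oplus\m$ is a finite local $k$-algebra with a chosen basis of $\m$, and $w\in\m$ is central with $w^2=0$.

\subsection{Factorizations}

\begin{definition}
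A \emph{factorization} is a finite-dimensional $\Z/2$-graded vector space $V=V_0\oplus V_1$ together with an element
\[
\delta=d\otimes1+\sum_s\delta_s\otimes s\in\End(V)\otimes S
\]
such that $\delta^2=w$. Here $s$ runs over the basis of $\m$, and the \emph{coefficients} $d$ and $\delta_s$ are odd operators. The factorization is \emph{minimal} if $d=0$.
\end{definition}

Brackets will denote graded commutators, and $\partial=[d,-]$. The equation $\delta^2=w$ says that $d^2=0$ and
\begin{equation}\label{eq:MC}
\sum_s\partial(\delta_s)\otimes s=1\otimes w-\sum_{s,s'}\delta_s\delta_{s'}\otimes ss'.
\end{equation}

Let $\alpha\colon V_0\otimes S\to V_1\otimes S$ and $\alpha'\colon V_1\otimes S\to V_0\otimes S$ be the components of $\delta$. Take $q-1$ copies $V_1^{(i)}$ of $V_1$, and define a lattice
\[
L(V,\delta)=\bigl(V_0\oplus V_1^{(1)}\oplus\dots\oplus V_1^{(q-1)}\bigr)\otimes S
\]
by letting $x$ act around the cycle
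\[
V_0\otimes S\xrightarrow{\ \alpha\ }V_1^{(1)}\otimes S\xrightarrow{\ 1\ }\cdots\xrightarrow{\ 1\ }V_1^{(q-1)}\otimes S\xrightarrow{\ \alpha'\ }V_0\otimes S.
\]
Conjugating $\delta$ by an even unit of $\End(V)\otimes S$ does not change the isomorphism class of $L(V,\delta)$. A graded subspace $V'\subset V$ that is stable under all the coefficients gives an exact sequence of lattices
\begin{equation}\label{eq:ses}
0\longrightarrow L(V',\delta)\longrightarrow L(V,\delta)\longrightarrow L(V/V',\delta)\longrightarrow0.
\end{equation}

\subsection{The trace attached to a cycle}

\begin{definition}
A \emph{universal cycle} is a noncommutative polynomial $\zeta$ in the symbols $\delta_s$, all of whose monomials have even length, such that the value of $\zeta$ on every factorization commutes with $d$.
\end{definition}

For example, every even cycle in the cobar construction on the dual of $\m$ is a universal cycle, since \eqref{eq:MC} is the formula for the cobar differential.

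\begin{prop}\label{prop:trace}
For every universal cycle $\zeta$ there is a homomorphism $\chi_\zeta\colon K_0(\cL(S,w))\to k$ such that, for each minimal factorization,
\[
\chi_\zeta\bigl(L(V,\delta)\bigr)=\str(\zeta\,|\,V):=\tr(\zeta\,|\,V_0)-\tr(\zeta\,|\,V_1).
\]
\end{prop}

\begin{proof}
\emph{Construction.} Let $N$ be a lattice with a trivialization $N=M\otimes S$ as an $S$-module. Write $\bar x\in\End(M)$ for the reduction of $x$ modulo $\m$, so that $\bar x^q=0$. Put $M[\eta]=M\otimes k[\eta]/(\eta^q)$. Since $(x-\eta)^q=w$, the operator
\[
\delta_N=\begin{pmatrix}0&(x-\eta)^{q-1}\\x-\eta&0\end{pmatrix}
\]
is a factorization on $M[\eta]\oplus M[\eta]$. The value of $\zeta$ on it is even, commutes with $d$, and commutes with $\eta$. It therefore acts on the cokernel of $\bar x-\eta$, viewed as a quotient of the second summand. This cokernel is $M$, with $\eta$ acting as $\bar x$. We obtain an operator $\bar\zeta\in\End(M)$ that commutes with $\bar x$, and we set $\chi_\zeta(N)=\tr\bar\zeta$.

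\emph{Additivity.} Let $0\to N'\to N\to N''\to0$ be exact, and choose any trivializations of $N'$ and $N''$. An $S$-linear splitting then gives a trivialization of $N$ in which $x$ is block triangular. The coefficients of $\delta_N$ are block triangular too, and hence so is $\bar\zeta$. For these trivializations,
\begin{equation}\label{eq:add}
\chi_\zeta(N)=\chi_\zeta(N')+\chi_\zeta(N'').
\end{equation}

\emph{Independence of the trivialization.} If $N$ is projective, then $M$ is free over $k[x]/(x^q)$. The operator $\bar\zeta$ has the same trace on each of the $q$ quotients $\bar x^iM/\bar x^{i+1}M$, so $\chi_\zeta(N)=0$ for every trivialization.

An arbitrary lattice $N''$ is a quotient of the projective lattice $N''\otimes_S\Lambda$, and the kernel $N'$ is a lattice. By \eqref{eq:add}, we have $\chi_\zeta(N'')=-\chi_\zeta(N')$ for all trivializations of $N'$ and $N''$. Thus $\chi_\zeta(N'')$ does not depend on the trivialization, and $\chi_\zeta$ descends to $K_0$.

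\emph{Evaluation.} Let $N=L(V,\delta)$ with $d=0$. Then $M/\bar xM=V_0\oplus V_1^{(1)}$, and the action of $\bar\zeta$ on this quotient is found by setting $\eta=0$ in $\delta_N$. At $\eta=0$, the following two subspaces of $M\oplus M$ are stable under all coefficients:
\begin{itemize}
\item $V_0$ in the first summand together with $V_1^{(1)}$ in the second;
\item $V_1^{(q-1)}$ in the first summand together with $V_0$ in the second.
\end{itemize}
On each of them $\delta_N$ restricts to $\delta$. So $\bar\zeta$ acts on $M/\bar xM$ as $\zeta$ acts on $V_0\oplus V_1$.

For $1\leq i\leq q-2$, the map $\bar x^i$ identifies $(M/\bar xM)/V_0$ with $\bar x^iM/\bar x^{i+1}M$, and $\bar x^{q-1}M=0$. Hence
\[
\tr\bar\zeta=\tr(\zeta\,|\,V_0)+(q-1)\tr(\zeta\,|\,V_1)=\str(\zeta\,|\,V).\qedhere
\]
\end{proof}

\section{The word problem in equivariant $K_0$}\label{sec:word}

We now prove Theorem~\ref{intro:word}. We pass from a machine to a linear system, and then from the linear system to a commutative ring.

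\subsection{A reversible machine}

Let $\Sigma_1,\Sigma_2,\Sigma_3$ be disjoint finite alphabets, and let $\Sigma_0=\{0\}$ consist of one further letter. An element $\mu$ of $\Pi=\Sigma_1^*\times\Sigma_2^*\times\Sigma_3^*$ records the contents of three stacks, and $|\mu|$ is its total length. For a letter $l\neq0$, let $\mu l$ be the result of pushing $l$ onto its stack. Put $\mu0=\mu$.

A \emph{machine} consists of a finite set $I$ of states, including three distinct states $\sIn,\sAcc,\sRej$, and a finite set of \emph{rules} $(i,l;i',l')$. Here $i,i'$ are states and $l,l'$ are letters. The \emph{configuration graph} has vertex set $I\times\Pi$. It has a directed edge $(i,\mu l)\to(i',\mu l')$ for each rule and each $\mu\in\Pi$. We call $c\in\Pi$ \emph{accepted} or \emph{rejected} if a directed path leads from $(\sIn,c)$ to a vertex with state $\sAcc$ or $\sRej$, respectively.

\begin{lemma}\label{lem:machine}
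There is a machine with the following properties.
\begin{enumerate}
\item Each vertex has at most one incoming edge and at most one outgoing edge. No rule enters $\sIn$, and no rule leaves $\sAcc$ or $\sRej$.
\item No recursive subset of $\Pi$ contains all the accepted elements and none of the rejected ones.
\end{enumerate}
\end{lemma}

\begin{proof}
There are disjoint recursively enumerable sets of integers that no recursive set separates \cite[\S7.7]{Rog}. Choose a Turing machine that accepts the first set and rejects the second, and store its tape in two stacks with bottom markers.

This gives a deterministic two-stack machine. Each state that is not final has either a single rule, which pops nothing, or several rules that pop different letters from one stack. We may assume that no rule enters $\sIn$ or leaves $\sAcc$ or $\sRej$. Every vertex has at most one outgoing edge.

Let $\Sigma_3$ be the set of rules of this machine. Replace each rule $j=(i,l;i',l')$ by the two rules $(i,l;i_j,l')$ and $(i_j,0;i',j)$, where $i_j$ is a new state. The state $i_j$ can be entered by only one rule. A vertex with an old state can be entered only by the rule determined by the top letter of its third stack. Since $\mu l'$ and $l'$ determine $\mu$, every vertex has at most one incoming edge. The inputs are accepted and rejected as before.
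\end{proof}

Fix such a machine. By (1), the path of an accepted or rejected $c$ has no repeated vertex and is an entire connected component of the graph.

\subsection{A linear system}

Let $A$ be the graded algebra with a generator $y_l$ of degree one for each letter, including $0$, and with relations
\[
y_ly_{l'}+y_{l'}y_l=0\qquad\text{for $l,l'$ in different alphabets.}
\]
This is the graded tensor product of four free algebras. It has a basis of monomials $y_0^ay_\mu$, where $a\geq0$ and $y_\mu$ is the product of the letters of $\mu\in\Pi$.

The element $y_0^2$ is central. The quotient $\bar A=A/(y_0^2-1)$ is graded by parity, and it has a basis consisting of the $y_0^ay_\mu$ with $a\in\{0,1\}$. Each $\mu$ thus gives one even basis monomial $\mu^+$ and one odd basis monomial $\mu^-$. For every letter $l$,
\begin{equation}\label{eq:push}
\mu^-y_l=\pm(\mu l)^+.
\end{equation}

Let $M_n$ be the space of linear functionals on $\bar A$ that vanish on $\mu^{\pm}$ whenever $|\mu|>n$. It is a finite-dimensional $\Z/2$-graded left $\bar A$-module under $(a\varphi)(\nu)=\varphi(\nu a)$, and $M_n\subset M_{n+1}$.

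Let $J$ be the set of rules together with two further symbols $\sIn$ and $\sRej$. Define a $J\times I$ matrix $D$ of linear forms in the $y_l$ by giving its rows:
\[
D_{(i,l;i',l')}=y_l\,\mathbf e_i-y_{l'}\,\mathbf e_{i'},\qquad
D_{\sIn}=y_0\,\mathbf e_{\sIn},\qquad
D_{\sRej}=y_0\,\mathbf e_{\sRej}.
\]
For $c\in\Pi$, let $h^c\in M_{|c|}^J$ be the column whose entry $h^c_{\sIn}$ is the functional dual to $c^-$ and whose other entries are zero.

\begin{lemma}\label{lem:linear}
\leavevmode
\begin{enumerate}
\item If $c$ is accepted, then for some $n\geq|c|$ there is a column $\varphi\in M_n^I$ of even elements with $D\varphi=h^c$.
\item If $c$ is rejected, then there is a row $\beta\in A^J$, whose entries are homogeneous of one even degree $2m\geq2$, such that $\beta D=0$ in $A^I$ and $(\beta h^c)(y_0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the vertex $(i,\mu)$ with the vector $\mu^+\mathbf e_i\in\bar A^I$. By \eqref{eq:push}, the vectors $\mu^-D_j$ are of two kinds. If $j$ is a rule, then $\mu^-D_j$ is a signed sum of the two endpoints of the corresponding edge. If $j$ is $\sIn$ or $\sRej$, then $\mu^-D_j$ is $\pm(j,\mu)$.

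(1) A column $\varphi$ of even elements of $\bigcup_nM_n$ is the same as a finitely supported function on the vertices. The number $(D\varphi)_j(\mu^-)$ is its value on $\mu^-D_j$. Let $\varphi$ vanish off the path of $c$. Choose its values $\pm1$ successively along the path, so that it takes the value $1$ on $c^-D_{\sIn}$ and vanishes on the vector of each edge. The path is a connected component. It contains no vertex with state $\sRej$, and $(\sIn,c)$ is its only vertex with state $\sIn$. Hence $D\varphi=h^c$.

(2) Take $c^-D_{\sIn}$, the vectors of the edges of the path, and the vector $\mu^-D_{\sRej}$ of its last vertex. A signed sum of these telescopes to zero. This gives a row $\beta'\in\bar A^J$ of odd elements with $\beta'D=0$ and $\beta'_{\sIn}=c^-$. The row $\bar\beta=y_0\beta'$ is even, satisfies $\bar\beta D=0$, and has
\[
(\bar\beta h^c)(y_0)=h^c_{\sIn}(y_0^2c^-)=1.
\]
Multiplying monomials by powers of $y_0^2$, lift $\bar\beta$ to a row $\beta$ that is homogeneous of some large degree $2m$. Each homogeneous component of $A$ injects into $\bar A$, so $\beta D=0$.
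\end{proof}

\subsection{The ring and its lattices}

Write $D_{ji}=\sum_lD_{ji}^ly_l$ with $D_{ji}^l\in k$.

\begin{definition}\label{def:S}
Let $S=k\oplus\m$, where $\m$ has the following basis:
\begin{itemize}
\item $v_l$ for each letter $l$, $f_i$ for each $i\in I$, and one element $b$;
\item $z_{ll'}$ for each unordered pair of letters in different alphabets, and $e_j$ for each $j\in J$.
\end{itemize}
The products are
\[
v_lv_{l'}=v_{l'}v_l=z_{ll'}\quad(\text{$l,l'$ in different alphabets}),\qquad
v_lf_i=f_iv_l=\sum_jD_{ji}^le_j,
\]
and all other products of basis elements of $\m$ are zero.
\end{definition}

Every triple product in $\m$ vanishes. So $S$ is an associative commutative local algebra with $\m^3=0$. It does not depend on $q$.

We take $w=0$. Denote the coefficients of $v_l,f_i,b,z_{ll'},e_j$ in a factorization by $X_l,F_i,B,Z_{ll'},E_j$. Equation \eqref{eq:MC} becomes
\begin{equation}\label{eq:MCS}
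\partial X_l=\partial F_i=\partial B=0,\qquad
\partial Z_{ll'}=-[X_l,X_{l'}],\qquad
\partial E_j=-\sum_{i,l}D_{ji}^l[X_l,F_i].
\end{equation}

For a column $h\in M_n^J$ of odd elements, define a minimal factorization $V_n(h)$ on $M_n\oplus k$, with $k$ even, as follows:
\begin{itemize}
\item $X_l$ acts as $y_l$ on $M_n$ and as zero on $k$;
\item $E_j\colon k\to M_n$ sends $1$ to $h_j$;
\item $B\colon M_n\to k$ is evaluation at $y_0$;
\item $F_i=0$ and $Z_{ll'}=0$.
\end{itemize}
Here $E_j$ and $B$ are extended by zero. The equations \eqref{eq:MCS} hold because $M_n$ is an $A$-module. Put $L_n(h)=L(V_n(h))$, a representation of $C$ on a free $S$-module.

\begin{lemma}\label{lem:accept}
If $c$ is accepted, then $[L_{|c|}(h^c)]=[L_{|c|}(0)]$ in $K_0^C(S)$.
\end{lemma}

\begin{proof}
Choose $n$ and $\varphi$ as in Lemma~\ref{lem:linear}(1). Let $\Phi_i\colon k\to M_n$ send $1$ to $\varphi_i$, and consider the even unit $\theta=1+\sum_i\Phi_i\otimes f_i$. Its inverse is $1-\sum_i\Phi_i\otimes f_i$. If $\delta$ is the factorization $V_n(0)$, then
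\[
\theta^{-1}\delta\theta=\delta+\sum_{l,i}(X_l\Phi_i-\Phi_iX_l)\otimes v_lf_i.
\]
Now $\Phi_iX_l=0$, and $\sum_{l,i}D_{ji}^lX_l\Phi_i$ sends $1$ to $(D\varphi)_j=h^c_j$. So the right-hand side is $V_n(h^c)$, and $L_n(h^c)\cong L_n(0)$.

For both $h=h^c$ and $h=0$, the subspace $M_{|c|}\oplus k$ of $V_n(h)$ is stable under all coefficients. The quotient is $M_n/M_{|c|}$ with only the $X_l$ acting, and it is the same in the two cases. The exact sequences \eqref{eq:ses} therefore give
\[
[L_{|c|}(h^c)]-[L_{|c|}(0)]=[L_n(h^c)]-[L_n(0)]=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reject}
If $c$ is rejected, then $[L_{|c|}(h^c)]\neq[L_{|c|}(0)]$ in $K_0^C(S)$.
\end{lemma}

\begin{proof}
Choose $\beta$ as in Lemma~\ref{lem:linear}(2), and lift its entries to homogeneous elements of the free algebra on the $y_l$. Since $\beta D=0$ in $A^I$, for each $i$ there is an identity in the free algebra
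\[
\sum_j\beta_jD_{ji}=\sum_\nu P_\nu\,(y_{l_\nu}y_{l'_\nu}+y_{l'_\nu}y_{l_\nu})\,P'_\nu .
\]
Here $l_\nu,l'_\nu$ lie in different alphabets, and $P_\nu,P'_\nu$ are homogeneous with degrees adding to $2m-1$. These data depend on $i$.

Let $(V,\delta)$ be any factorization. Consider the odd operators $\widehat X_l=[X_l,-]$ and $\widehat Z_{ll'}=[Z_{ll'},-]$ on $\End(V)$. By \eqref{eq:MCS} and the graded Jacobi identity,
\[
[\partial,\widehat X_l]=0,\qquad
[\partial,\widehat Z_{ll'}]=-[\widehat X_l,\widehat X_{l'}],\qquad
\partial E_j=-\sum_iD_{ji}(\widehat X)F_i.
\]
Hence the even operator
\[
H_i=-\sum_\nu(-1)^{\deg P_\nu}P_\nu(\widehat X)\,\widehat Z_{l_\nu l'_\nu}\,P'_\nu(\widehat X)
\]
satisfies $[\partial,H_i]=\sum_j\beta_j(\widehat X)D_{ji}(\widehat X)$. It follows that
\[
\Xi=\sum_j\beta_j(\widehat X)E_j+\sum_iH_iF_i\in\End(V)
\]
satisfies $\partial\Xi=0$. Expanding the commutators expresses $\zeta=B\,\Xi$ as a fixed homogeneous polynomial of degree $2m+2$ in the coefficients. As $\partial B=0$, this polynomial is a universal cycle.

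On $V_{|c|}(h)$ we have $F_i=0$, and $\widehat X_l$ acts on $\Hom(k,M_{|c|})$ by composition with $y_l$. So $\Xi$ is the map $k\to M_{|c|}$ that sends $1$ to $\beta h$. Thus $\zeta$ is zero on $M_{|c|}$ and is the scalar $(\beta h)(y_0)$ on $k$. By Proposition~\ref{prop:trace},
\[
\chi_\zeta(L_{|c|}(h^c))=1,\qquad \chi_\zeta(L_{|c|}(0))=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:word}
Let $C$ act trivially on the ring $S$ of Definition~\ref{def:S}. No algorithm decides whether two given lattices have the same class in $K_0^C(S)$.
\end{thm}

\begin{proof}
The matrices by which $g$ acts on $L_{|c|}(h^c)$ and $L_{|c|}(0)$ are computable from $c$. If an algorithm existed, the set of $c$ for which the two classes agree would be recursive. By Lemmas~\ref{lem:accept} and \ref{lem:reject}, this set contains all accepted elements and no rejected one. That contradicts Lemma~\ref{lem:machine}(2).
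\end{proof}

\begin{cor}\label{cor:cyclic}
The same holds for $K_0^{C_n}(S)$ whenever $p$ divides $n$.
\end{cor}

\begin{proof}
Write $C_n=C_q\times C_{n/q}$, where $q$ is the $p$-part of $n$. Inflation $K_0^{C_q}(S)\to K_0^{C_n}(S)$ is injective, since restriction is a left inverse.
\end{proof}

\begin{cor}\label{cor:kernel}
Let $p$ divide $n$, and let $\tau_1,\tau_2,\dots$ be homomorphisms from $K_0^{C_n}(S)$ to abelian groups. Suppose that an algorithm decides, given $i$ and two lattices, whether $\tau_i$ takes the same value on them. Then $\bigcap_i\ker\tau_i\neq0$.
\end{cor}

\begin{proof}
Equality of classes is recursively enumerable, since one can list all finite sums of the defining relations. If the intersection were zero, inequality would be recursively enumerable as well. Equality would then be decidable.
\end{proof}

\section{Higher $K$-groups and the twisted Dennis trace}\label{sec:higher}

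In this section we construct finite rings whose nonprojective lattices detect the finite quotients of a group. The input is Slobodskoi's theorem, in the form given by Bridson and Wilton.

\begin{thm}[{\cite{Slo}, \cite[Theorem~2.1]{BW}}]\label{thm:slo}
There is a finitely presented group $\Gamma$ for which no algorithm decides whether a word in the generators has trivial image in every finite quotient.
\end{thm}

\subsection{From words to rings}

For a word $\gamma$, let $A_\gamma$ be the algebra obtained from $k\Gamma$ by freely adjoining elements $a_1,a_2,a_3,b_1,b_2,b_3$ and imposing the relation
\[
\sum_{i=1}^3a_i(\gamma-1)b_i=1.
\]

\begin{lemma}\label{lem:Agamma}
If $\gamma$ is trivial in every finite quotient of $\Gamma$, then $A_\gamma$ has no nonzero finite-dimensional left module. Otherwise it has one of dimension prime to $p$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on a finite-dimensional module through a finite quotient. In the first case $\gamma$ acts trivially, and the relation gives $1=0$.

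In the second case, let $F$ be a finite quotient in which $\gamma\neq1$. One of the modules $kF$ and $kF\oplus k$ has dimension prime to $p$. Call it $M$. The rank of $\gamma-1$ on $M$ is at least $|F|/2$, and $\dim M\leq|F|+1\leq3|F|/2$. So the identity of $M$ is a sum of three operators whose ranks are at most that of $\gamma-1$. Each of them has the form $a_i(\gamma-1)b_i$.
\end{proof}

From $\gamma$ one can compute a presentation
\[
A_\gamma=k\langle y_0,\dots,y_d\rangle/(y_0-1,\rho_1,\dots,\rho_m)
\]
in which the $\rho_r$ are homogeneous quadratic and include every $y_0y_l-y_ly_0$. To do so, start from a finite presentation. Introduce a generator $y_\omega$ for each letter and for each initial segment $\omega$ of a monomial in a relation, with $y_0$ standing for the empty word. Impose $y_\omega y_a=y_{\omega a}y_0$ whenever $\omega a$ is such a segment. Then multiply the original relations, which are now linear, by $y_0$.

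Put $\rho_0=y_0^2$, and write $\rho_r=\sum_{l,l'}\rho_r^{ll'}y_ly_{l'}$. Let $S^\circ$ be the $\Z/2$-graded local algebra with basis consisting of $1$, odd elements $v_0,\dots,v_d$, and even elements $z_0,\dots,z_m$. Its products are
\[
v_lv_{l'}=\sum_{r=0}^m\rho_r^{ll'}z_r,
\]
and the $z_r$ annihilate the maximal ideal on both sides. Put $w=z_0$.

Let $S_\gamma$ be the ring of degree-preserving endomorphisms of the graded free right $S^\circ$-module with one even and one odd generator. For any $k$-algebra $T$, finitely generated projective $S_\gamma\otimes T$-modules are equivalent to finitely generated graded projective $S^\circ\otimes T$-modules. The quotient of $S_\gamma$ by its radical is $k\times k$. Let $\pi\colon S_\gamma\to k$ be the projection belonging to the even generator.

Finally, using Lemma~\ref{lem:matrix}, set
\[
T=k[a,\epsilon]/(a^2,\epsilon^q),\qquad R_\gamma=R(S_\gamma\otimes T,w).
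\]
This is a finite ring with $C$-action, and it is computable from $\gamma$.

\subsection{The dichotomy}

\begin{thm}\label{thm:higher}
\leavevmode
\begin{enumerate}
\item Suppose that $\gamma$ is trivial in every finite quotient of $\Gamma$. Then $K^C(R_\gamma)=K(R_\gamma\rtimes C)$. The group $K_0^C(R_\gamma)$ is $\Z^2$, the higher groups are finite, and $\tr^g=0$.
\item Otherwise, $K_n^C(R_\gamma)$ is not finitely generated for any $n\geq0$, and $\tr^g\neq0$.
\end{enumerate}
No algorithm decides, given $R_\gamma$, which alternative holds.
\end{thm}

\begin{proof}
(1) Let $N\in\cL(S_\gamma\otimes T,w)$. Regard it as a graded module over $S^\circ\otimes T$, reduce modulo the maximal ideal of $T$, and forget the grading. This gives a lattice $M\otimes S^\circ$, where $M$ is the reduction of $N$ modulo the radical. Consider the factorization
\[
\delta=\begin{pmatrix}0&x^{q-1}\\x&0\end{pmatrix}
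\]
on $M\oplus M$. Let $Y_l$ and $Z_r$ be the coefficients of $v_l$ and $z_r$. By \eqref{eq:MC},
\[
\partial Y_l=0,\qquad\partial Z_0=1-Y_0^2,\qquad\partial Z_r=-\rho_r(Y)\quad(r\geq1).
\]
So the $Y_l$ act on the homology $H$ of the constant term of $\delta$, and there they satisfy $Y_0^2=1$ and $\rho_r(Y)=0$ for $r\geq1$. In particular, $Y_0$ commutes with every $Y_l$ on $H$. Therefore $y_l\mapsto Y_0Y_l$ makes $H$ a finite-dimensional $A_\gamma$-module.

By Lemma~\ref{lem:Agamma}, $H=0$. Thus $\ker\bar x=\im\bar x^{q-1}$ on $M$, which means that $M$ is free over $k[x]/(x^q)$. By Lemma~\ref{lem:projective}(2), $N$ is a sum of projective modules $e\Lambda$.

Hence $K^C(R_\gamma)$ is the $K$-theory of the finite ring $\Lambda$, whose quotient by its radical is $k\times k$. So $K_0=\Z^2$, and the higher groups are finite \cite[Proposition~IV.1.16]{Wei}. On $e\Lambda$, the element $x$ acts by a companion matrix with zero diagonal. The trace of $1-x$ is therefore $q[e]=0$, and $\tr^g=0$ by Lemma~\ref{lem:matrix}.

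(2) Let $M$ be an $A_\gamma$-module of dimension prime to $p$. The operator $Y=\sum_ly_l\otimes v_l$ on $M\otimes S^\circ$ satisfies $Y^2=\sum_r\rho_r(y)\otimes z_r=w$. Take $V_0=V_1=M$ and $\alpha=\alpha'=Y$, and form $W=L(V,\delta)$. Place $V_0$ in degree zero and each $V_1^{(i)}$ in degree one. Then $x$ preserves degrees, so $W\in\cL(S_\gamma,w)$. Its base change along $\pi$ is $M$ with $x=0$.

It follows that the map $\HH_0(S_\gamma\otimes T)\to k$, induced by $\pi$ and the augmentation of $T$, sends $\tr^g(W\otimes T)$ to $\dim M\neq0$.

There are exact functors
\[
\cL(T,0)\longrightarrow\cL(S_\gamma\otimes T,w)\longrightarrow\cL(T,0).
\]
The first sends $N$ to $W\otimes N$, with $x$ acting as $x\otimes1+1\otimes x$. The second is base change along $\pi$. Their composite is $N\mapsto N^{\oplus\dim M}$. So $K_n^C(T)_{(p)}$ is a retract of $K_n^C(R_\gamma)_{(p)}$. By Proposition~\ref{prop:infinite}, it is not finitely generated over $\Z_{(p)}$.

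The last assertion follows from Theorem~\ref{thm:slo}.
\end{proof}

\begin{cor}\label{cor:allgroups}
For a finite group $G$ and an integer $n\geq0$, the following are equivalent.
\begin{enumerate}
\item The prime $p$ does not divide $|G|$.
\item The word problem in $K_0^G(R)$ is solvable for every finite commutative $k$-algebra $R$ with $G$-action.
\item An algorithm decides, given a finite $k$-algebra $R$ with $G$-action, whether $K_n^G(R)$ is finitely generated.
\end{enumerate}
\end{cor}

\begin{proof}
If $p\nmid|G|$, the lattices are the finitely generated projective modules over the finite ring $R\rtimes G$. Its $K$-groups are finitely generated. By the Krull--Schmidt theorem, two projectives have the same class only if they are isomorphic, and this is decided by a finite search.

If $p$ divides $|G|$, choose a subgroup $C_p\leq G$. For a $C_p$-ring $R$, the coinduced $G$-ring is a product of copies of $R$ indexed by $G/C_p$. Its $G$-lattices are equivalent, by explicit functors, to the $C_p$-lattices over $R$. Now apply Theorems~\ref{thm:word} and \ref{thm:higher}.
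\end{proof}

\section{Square-zero extensions}\label{sec:relative}

We end by showing that, for general rings, twisted $\THH$ does not control relative equivariant $K$-theory. Let $W_n$ be the $n$th Weyl algebra over $k$, and let $W=\bigcup_nW_n$.

\begin{lemma}\label{lem:weyl}
For every $k$-algebra $E$, we have $\THH(E\otimes W)=0$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, the Hochschild homology of $E\otimes W$ over $k$ is the colimit of the groups $\HH_*(E)\otimes\HH_*(W_1)^{\otimes n}$. The transition maps tensor with the class of $1$ in $\HH_0(W_1)$. This class is zero because $1$ is a commutator, so the colimit vanishes. Hochschild homology is $\THH\otimes_{\THH(k)}k$, and this construction preserves the lowest homotopy group of a connective module. Hence $\THH(E\otimes W)=0$.
\end{proof}

\begin{thm}\label{thm:relative}
Let $O$ be a smooth commutative $k$-algebra, and put $A=O\otimes W$. Consider the square-zero extension of $C$-rings
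\[
R=R\bigl(A[\epsilon]/(\epsilon^2),\epsilon\bigr)\longrightarrow\bar R=R(A,0).
\]
For every $h\in C$, the spectra $\THH(R;{}^hR)$ and $\THH(\bar R;{}^h\bar R)$ vanish. So do $\THH(R\rtimes C)$ and $\THH(\bar R\rtimes C)$. The cofiber of $K^C(R)\to K^C(\bar R)$ is $K(O)/q$.
\end{thm}

\begin{proof}
The actions are inner, so each twisted bimodule is isomorphic to the untwisted one. All four rings have the form $E\otimes W$. The vanishing statements thus follow from Lemma~\ref{lem:weyl}.

A lattice over $R$ has the form $N=\bar N\otimes k[\epsilon]/(\epsilon^2)$, with $x=x_0+\epsilon x_1$ for $A$-linear endomorphisms $x_0,x_1$ of $\bar N$. The equation $x^q=\epsilon$ gives $\sum_ix_0^ix_1x_0^{q-1-i}=1$. So $\sum_ix^ix_1x^{q-1-i}$ is an automorphism of $N$. By Lemma~\ref{lem:projective}(1) it factors through a projective lattice, and hence $N$ is projective. Therefore $K^C(R)=K(A[x]/(x^{2q}))$.

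Relative $K$-theory of a nilpotent extension agrees with relative $\TC$ \cite[Theorem~7.0.0.2]{DGM}. Here the latter vanishes by Lemma~\ref{lem:weyl}. So extension of scalars gives $K(A)\simeq K^C(R)$.

The ring $A_n=O\otimes W_n$ is filtered, and its associated graded ring is a polynomial ring over $O$. It is thus Noetherian of finite global dimension, and $K(O)\simeq K(A_n)$ by Quillen's theorem on filtered rings \cite[\S6, Theorem~7]{Qui}. Every finitely generated $A_n[x]/(x^q)$-module has a finite resolution by lattices. By resolution and d\'evissage \cite[\S\S4--5]{Qui}, forgetting $x$ induces $K(\cL(A_n,0))\simeq K(A_n)$. Passing to the colimit gives $K^C(\bar R)\simeq K(A)\simeq K(O)$.

Under these equivalences, $K^C(R)\to K^C(\bar R)$ is induced by $P\mapsto P[x]/(x^q)\cong P^{\oplus q}$. It is multiplication by $q$.
\end{proof}

\begin{remark}
For $O=k[t_1^{\pm1},\dots,t_n^{\pm1}]$, the group $K_n(O)$ has $\Z$ as a summand. So the cofiber can be made nonzero in any prescribed degree $n\geq0$.
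\end{remark}

\appendix

\section{Infinite generation for a complete intersection}\label{sec:appendix}

Here we prove the statement used in Theorem~\ref{thm:higher}(2). The argument splits the stable category by the eigenvalues of an Eisenbud operator \cite{Eis}, as in Carlson's theorem on support varieties \cite{Car}.

Put $U=k[a]/(a^2)$ and $T=U[\epsilon]/(\epsilon^q)$, with trivial $C$-actions. For $E=U$ or $T$, let $\cP(E)\subset\cL(E,0)$ be the subcategory of projective lattices. Let $K^{\mathrm{st}}(E)$ be the cofiber of $K(\cP(E))\to K^C(E)$.

The exact category $\cL(E,0)$ is a Frobenius category. By the Gillet--Waldhausen and fibration theorems \cite[\S V.2]{Wei}, $K^{\mathrm{st}}(E)$ is the $K$-theory of the Verdier quotient $D^b(\cL(E,0))/D^b(\cP(E))$. The homotopy category of this quotient is the stable category of lattices modulo projectives \cite{KV}.

\begin{lemma}\label{lem:retract}
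For every $n\geq0$, the group $K_n^{\mathrm{st}}(U)$ contains a nonzero finite $p$-group.
\end{lemma}

\begin{proof}
Consider the diagram
\[
\begin{tikzcd}[column sep=6em]
K(U)\ar[r,"{P\mapsto P[x]/(x^q)}"]\ar[d,"q"']&K(\cP(U))\ar[r,"{P\mapsto P/xP}"]\ar[d]&K(U)\ar[d,"q"]\\
K(U)\ar[r,"{x=0}"']&K^C(U)\ar[r,"{\text{forget }x}"']&K(U).
\end{tikzcd}
\]
Both squares commute up to homotopy, by the additivity theorem applied to the filtration by powers of $x$. Both rows compose to the identity. By the five lemma, the induced composite $K(U)/q\to K^{\mathrm{st}}(U)\to K(U)/q$ is an equivalence.

We have $K_0(U)=\Z$. The higher groups are finite, and $K_{2i-1}(U,(a))$ has order $p^i$ for $i\geq1$ \cite{HMb}. So $\pi_n(K(U)/q)$ is a nonzero finite $p$-group for every $n\geq0$.
\end{proof}

\begin{prop}\label{prop:infinite}
For every $n\geq0$, the $\Z_{(p)}$-module $K_n^C(T)_{(p)}$ is not finitely generated.
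\end{prop}

\begin{proof}
\emph{An operator on the stable category.} Choose a basis of $N\in\cL(T,0)$, and lift the matrix $x$ to a matrix $\tilde x$ over $U[\epsilon]$. Then $\tilde x^q=\epsilon^q\tilde u$ for a unique matrix $\tilde u$, which commutes with $\tilde x$. Its reduction $u_N$ is an endomorphism of the lattice $N$.

Let $\phi\colon N\to N'$ be a map of lattices, with a lift $\tilde\phi$. Write $\tilde x'\tilde\phi-\tilde\phi\tilde x=\epsilon^qh$. Expanding $\tilde x'^q\tilde\phi-\tilde\phi\tilde x^q$ and dividing by $\epsilon^q$ gives
\[
u_{N'}\phi-\phi u_N=\sum_{i=0}^{q-1}x'^ihx^{q-1-i}.
\]
By Lemma~\ref{lem:projective}(1), the right-hand side is zero in the stable category. So there $u$ is independent of the choices and is a natural endomorphism of the identity. Block triangular lifts make $u$ an endomorphism of any given exact sequence of lattices. Hence $u$ also commutes with the syzygy functor.

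\emph{Splitting.} Let $f\in k[z]$ be monic and irreducible. Consider the full subcategories of the stable category on which $f(u)$ is nilpotent and on which it is invertible. They are closed under shifts. By naturality there are no nonzero maps between them in either direction. By Fitting's lemma, every object is a sum of one object of each kind. The Verdier quotient is therefore the product of the two subcategories. Let $\mathrm{pr}_f$ be the idempotent endomorphism of $K^{\mathrm{st}}(T)$ that projects onto the nilpotent factor.

\emph{Infinitely many factors contribute.} Define an exact functor
\[
\Psi_f\colon\cL(U,0)\longrightarrow\cL(T,0),\qquad N\longmapsto N\otimes k[\epsilon,z]/(\epsilon^q,f(z)),
\]
where $x$ acts as $x_N+\epsilon z$. Let $\varrho\colon\cL(T,0)\to\cL(U,0)$ be reduction modulo $\epsilon$. Both functors preserve projectives by Lemma~\ref{lem:projective}(2), and $\varrho\Psi_f(N)=N^{\oplus\deg f}$.

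On $\Psi_f(N)$ we have $u=z^q$, so $f(u)=f(z)^q=0$. On $K_n^{\mathrm{st}}(U)$ it follows that
\[
\varrho\circ\mathrm{pr}_f\circ\Psi_{f'}=\begin{cases}\deg f&\text{if }f'=f,\\0&\text{if }f'\neq f.\end{cases}
\]
There are infinitely many $f$ of degree prime to $p$. By Lemma~\ref{lem:retract}, $K_n^{\mathrm{st}}(T)$ therefore contains an infinite direct sum of nonzero finite $p$-groups.

The cokernel of $K_n^C(T)\to K_n^{\mathrm{st}}(T)$ is zero for $n=0$. For $n\geq1$ it embeds in the finitely generated group $K_{n-1}(T[x]/(x^q))$. So $K_n^C(T)_{(p)}$ is not finitely generated.
\end{proof}

\end{document}
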